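\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\fl}{\mathfrak l}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\title[Symmetric spaces and their Lyapunov spectra]{A short proof that symmetric spaces are characterized by their Lyapunov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Butler's theorem that a closed negatively curved locally symmetric space of dimension at least three is determined, among the negatively curved manifolds of its homotopy type, by the Lyapunov spectra of its closed geodesics. A rescaling argument shows that the boundary map is Lipschitz in the horizontal directions, and this forces the two marked length spectra to be proportional. The proof treats all four families of symmetric spaces at once. It needs no criterion for dominated splittings, no linear holonomies or normal forms, and no theory of quasisymmetric maps.
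\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A locally symmetric metric of negative curvature can be recognized from its geodesic flow in several ways. In dimension at least three, Besson, Courtois and Gallot \cite{BCG} showed that volume and topological entropy single it out within its homotopy type. Building on their work, Hamenst\"adt \cite{Ham99} showed that the lengths of closed geodesics do so as well. Butler \cite{Bu2} discovered that one may forget the lengths and record only the rates at which Jacobi fields grow along closed geodesics. This paper gives a short proof of his theorem.

All manifolds below are smooth and connected. Let $g_Y^t$ be the geodesic flow on the unit tangent bundle $T^1Y$ of a closed negatively curved manifold $Y$. The \emph{Lyapunov exponents} of a point $p$ of period $\ell$ are the numbers $\ell^{-1}\log|z|$, where $z$ runs over the eigenvalues of $D_pg_Y^{\ell}$ with multiplicity. Listed in increasing order they form the \emph{Lyapunov spectrum} $\vec\la(g_Y,p)$. For a locally symmetric space $X$ this vector is the same at all periodic points, and we denote it by $\vec\la(g_X)$.

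\begin{thm}[{Butler \cite[Theorem 1.1]{Bu2}}]\label{main}
Let $X$ and $Y$ be homotopy equivalent closed Riemannian manifolds of negative curvature, where $X$ is locally symmetric and $\dim X\geq 3$. Assume that every periodic point $p$ of $g_Y^t$ satisfies
\begin{equation}\label{hyp}
\vec\la(g_Y,p)=\omega(p)\,\vec\la(g_X)
\end{equation}
for some number $\omega(p)>0$. Then $X$ and $Y$ are homothetic. They are isometric if $\omega(p)=1$ for at least one $p$.
\end{thm}

Use the homotopy equivalence to identify both fundamental groups with one group $\Gamma$. For $\gamma\in\Gamma\setminus\{1\}$ let $\ell_X(\gamma)$ and $\ell_Y(\gamma)$ be the lengths of the closed geodesics representing $\gamma$. Our work goes into the following statement.

\begin{thm}\label{lengths}
Under the hypotheses of Theorem \ref{main} there is $\kappa>0$ such that $\ell_Y=\kappa\,\ell_X$.
\end{thm}

To pass from lengths to metrics we use the theorem of Hamenst\"adt mentioned above. It rests on \cite{BCG}; for the Cayley case of \cite{BCG} see also \cite{Ruan}.

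\begin{thm}[{\cite[Corollary to Theorem A]{Ham99}}]\label{mls}
Let $X$ and $Y$ be homotopy equivalent closed negatively curved manifolds of dimension at least three, with $X$ locally symmetric. If $\ell_X=\ell_Y$, then $X$ and $Y$ are isometric.
\end{thm}

By Theorems \ref{lengths} and \ref{mls}, $Y$ is isometric to $X$ with its distances multiplied by $\kappa$. Then $\omega(p)=1/\kappa$ for every $p$, and Theorem \ref{main} follows.

The closest earlier work is Butler's: \cite{Bu1} when $X$ has constant curvature, and \cite{Bu2} otherwise. The proof in \cite{Bu2} extracts a dominated splitting from the periodic data, builds invariant connections and normal forms on quotients of the unstable leaves, and shows that the slow bundle is uniformly quasiconformal. It then applies the theory of quasisymmetric maps to a synchronized flow, and raises the regularity of the orbit equivalence in several stages to $C^\infty$. It too concludes with \cite{Ham99} and minimal entropy rigidity, there applied to a $C^1$ conjugacy. We replace everything before that conclusion by three steps, and we use no result of \cite{Bu1} or \cite{Bu2}.
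\begin{enumerate}
\item The triangle inequality along horizontal lines, set against Ruelle's inequality, shows that the unstable exponents of $Y$, measured in the time of $X$, equal those of $X$. Hence the boundary map is H\"older of every exponent less than $1$.
\item We blow up a smooth function on an unstable leaf of $Y$ twice, and obtain a linear function on a horosphere of $X$. A second order Taylor estimate survives both limits. So the horizontal coordinates of $X$ are differentiable on the leaves of $Y$, and this improves the H\"older bound to a Lipschitz bound.
\item The Lipschitz bound makes the mixed horizontal derivative of the Gromov product of $Y$ a locally bounded tensor. By ergodicity it is invariant under the identity component of the isometry group of the symmetric space. This gives $\ell_Y=\kappa\,\ell_X$.
\end{enumerate}
The other results of \cite{Bu2}, on the horizontal measure and on general Anosov flows, are not considered here.

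Several ideas are borrowed. In (1), opposing Ruelle's inequality to a lower bound that comes from horizontal curves is an idea of \cite{Bu2}, which in turn draws on Hamenst\"adt \cite{Ham91} and Connell \cite{Con}. Our lower bound is an elementary form of Pansu's conformal dimension estimate \cite{P89a}. In (2), the basic inequality is of Lasota--Yorke type \cite{LY}, and the first blow-up is chosen in the spirit of Zalcman's lemma \cite{Z}. Blowing up at a point of differentiability and then using recurrence is familiar from Mostow rigidity \cite{Mos73,Tuk}; Pansu's derivative also appears in \cite{Bu2}. In (3), the relation between cross ratios, lengths and the symplectic form on the space of geodesics comes from Otal \cite{Ot} and Hamenst\"adt \cite{Ham99}. For earlier rigidity results on invariant forms of low regularity see \cite{Ham95,FoH}.

Section \ref{sec:prelim} fixes notation and states the standard results that we quote. Steps (1), (2) and (3) occupy Sections \ref{sec:jac}, \ref{sec:diff} and \ref{sec:cross}.

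\section{Preliminaries}\label{sec:prelim}

From now on $X$ and $Y$ are as in Theorem \ref{main}. The letter $C$ denotes a positive constant that may change from line to line, and a subscript indicates a parameter on which it depends. We write $\N=\{0,1,2,\dots\}$.

\subsection{Symmetric spaces}\label{subsec:symm}
General references for this subsection are \cite{Mos73,P89b}. Rescale $X$ so that its largest sectional curvature is $-1$, and put $k=\dim X-1$. The positive entries of $\vec\la(g_X)$ are then $1$, with some multiplicity $l\geq2$, and $2$, with multiplicity $k-l\geq 0$. The topological entropy of $g_X^t$ is
\[
Q=l+2(k-l)>1 .
\]
Let $G$ be the identity component of the isometry group of the universal cover $\tilde X$. Hypothesis \eqref{hyp} passes to finite covers. Since $\ell(\gamma^j)=j\ell(\gamma)$, it is enough to prove Theorem \ref{lengths} for a subgroup of finite index in $\Gamma$. We therefore assume that $\Gamma\subset G$. The compact space $Z=\Gamma\backslash G$ carries a probability measure $dx$ invariant under right translations.

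We have $T^1\tilde X=G/M$ with $M$ compact, and the geodesic flow is right multiplication by a one-parameter group $A=\{a_t\}$ that commutes with $M$. Moore's theorem \cite{Moore} says that right multiplication by $a_t$ is ergodic on $Z$ for each $t\neq0$. The strong unstable and strong stable leaves are the projections of the right orbits of nilpotent groups $N$ and $N^-$. Multiplication $N\times MAN^-\to G$ is a diffeomorphism onto an open set.

The Lie algebra of $N$ is $\fl\oplus[\fl,\fl]$, where $\dim\fl=l$. The dilation $\delta_r$ is the automorphism of $N$ that multiplies these summands by $r$ and $r^2$, and
\[
a_tna_{-t}=\delta_{e^{-t}}n \qquad (n\in N).
\]
Let $\pi:N\to N/[N,N]=\fl$ be the projection. The group $M$ normalizes $N$ and acts irreducibly on $\fl$. An $M$-invariant inner product on $\fl$ defines a Carnot--Carath\'eodory metric on $N$, which is left invariant and geodesic. We write $|n|$ for the distance from $n$ to the identity, so that $|\delta_rn|=r|n|$, and we put $B=\{n:|n|\leq1\}$. In constant curvature $N$ is simply Euclidean space.

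The ideal boundary $S$ of $\tilde X$ is a smooth sphere of dimension $k\geq2$. For $x\in G$ let $x^+,x^-\in S$ be the forward and backward endpoints of the vector $xM$. Then $(xn)^-=x^-$ for $n\in N$, and $n\mapsto(xn)^+$ is a diffeomorphism from $N$ to $S\setminus\{x^-\}$. These charts all carry the left invariant distribution $\fl$ to the same $G$-invariant distribution $H\subset TS$. We call $H$ the \emph{horizontal} distribution. Horizontal vector fields and their brackets span $TS$.

\subsection{The orbit equivalence}\label{subsec:orbit}
The homotopy equivalence induces a $\Gamma$-equivariant homeomorphism between the ideal boundaries, by which we identify the boundary of $\tilde Y$ with $S$. There is a $\Gamma$-equivariant homeomorphism $\varphi:T^1\tilde X\to T^1\tilde Y$ that preserves endpoints, is H\"older on the compact quotients, and satisfies
\[
\varphi(g_X^tv)=g_Y^{\tau(v,t)}\varphi(v),\qquad \tau(v,t)=\int_0^t\alpha(g_X^sv)\,ds,
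\]
for a positive H\"older function $\alpha$ on $T^1X$. See \cite{Gro} and \cite[Theorem 19.1.5]{HK}; the integral form of $\tau$ is obtained by averaging along orbits. We regard objects defined on $T^1\tilde X$ as defined on $G$. Everything constructed in this subsection is $\Gamma$-equivariant, so continuous quantities are bounded uniformly in $x\in G$ by the compactness of $Z$.

Let $\W_x\subset T^1\tilde Y$ be the strong unstable leaf of $\varphi(x)$, with the Riemannian metric induced by the Sasaki metric, and let $E_x$ be its tangent space at $\varphi(x)$. The leaves are smooth and vary continuously in the $C^\infty$ topology, and the bundle $E$ is H\"older. Define a homeomorphism $\Phi_x:N\to\W_x$ by letting $\Phi_x(n)$ be the vector of $\W_x$ with forward endpoint $(xn)^+$. Both $\Phi_x$ and its inverse depend continuously on $x$.

For $p\in NA$ the leaves $\W_x$ and $\W_{xp}$ have the same backward endpoint. Hence $\W_{xp}=g_Y^{\tau(x,p)}\W_x$ for a continuous additive cocycle $\tau(x,p)$, and $\tau(x,a_t)=\tau(x,t)$. Comparing endpoints gives, for $n,u\in N$ and $m\in M$,
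\begin{equation}\label{equiv}
\begin{gathered}
\Phi_{xn}(u)=g_Y^{\tau(x,n)}\Phi_x(nu),\qquad \Phi_{xa_t}(u)=g_Y^{\tau(x,t)}\Phi_x(\delta_{e^{-t}}u),\\
\Phi_{xm}(u)=\Phi_x(mum^{-1}).
\end{gathered}
\end{equation}

Let $\exp_x:E_x\to\W_x$ be the exponential map of the leaf. After multiplying the inner product on $\fl$ by a large constant, we may assume that $\Phi_x(B)$ always lies within half the injectivity radius of $\varphi(x)$. Put
\[
\psi_x=\exp_x^{-1}\circ\,\Phi_x:B\to E_x .
\]
Thus $|\psi_x(n)|$ is the distance in $\W_x$ from $\varphi(x)$ to $\Phi_x(n)$. By compactness there is $r_0>0$ such that every $\psi_x(B)$ contains the closed ball of radius $r_0$ about $0$. Finally, let
\[
D_x^t=Dg_Y^{\tau(x,t)}|_{E_x}:E_x\to E_{xa_t}.
\]
This is a H\"older linear cocycle over $g_X^t$. It controls the maps $\psi_x$ through the mean value inequality, as follows.

\begin{lem}\label{meanvalue}
There are constants $C$ and $R$ such that for all $x\in G$, $n\in B$ and $t\geq0$,
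\[
|\psi_x(\delta_{e^{-t}}n)|\leq C\,|\psi_{xa_t}(n)|\sup_{|n'|\leq Re^{-t}}\|(D^t_{xn'})^{-1}\| .
\]
\end{lem}

\begin{proof}
Put $y=xa_t$ and join $\varphi(y)$ to $\Phi_y(n)$ by a minimizing geodesic of $\W_y$. By \eqref{equiv} its image under $g_Y^{-\tau(x,t)}$ joins $\varphi(x)$ to $\Phi_x(\delta_{e^{-t}}n)$. By compactness each point of the geodesic is $\Phi_y(u)$ with $|u|\leq R$, for a uniform $R$. If $n'=\delta_{e^{-t}}u$, then $xn'a_t=yu$, and so
\[
g_Y^{-\tau(x,t)}=g_Y^{-\tau(x,n')}\circ g_Y^{-\tau(xn',t)}\circ g_Y^{\tau(y,u)} .
\]
The two outer times are bounded. The map on the right takes $\Phi_y(u)$ to $\varphi(yu)$, and at that point the derivative of the middle map along the leaf is $(D^t_{xn'})^{-1}$. Integrating along the geodesic proves the lemma.
\end{proof}

\subsection{Linear cocycles and thermodynamic formalism}
Periodic data enter the proof through the following theorem of Kalinin.

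\begin{thm}[{\cite[Theorem 1.3]{Kal}}]\label{kalinin}
Let $\mathcal B^t$ be a H\"older linear cocycle over $g^t_X$ on a H\"older vector bundle over $T^1X$. Suppose that all its Lyapunov exponents on periodic orbits are at least $\chi$. Then for every $\e>0$ we have $\|(\mathcal B_v^t)^{-1}\|\leq C_\e e^{-(\chi-\e)t}$ for all $v\in T^1X$ and $t\geq0$.
\end{thm}

Kalinin's statement is for discrete time and includes subshifts of finite type. For the version above, multiply by $e^{-\chi t}$ to make $\chi=0$, and apply his theorem to the return cocycle in Bowen's symbolic coding of the flow \cite{Bow73}.

A H\"older function $f$ on $T^1X$ has topological pressure $P(f)=\max_\mu\big(h(\mu)+\int f\,d\mu\big)$, where $\mu$ ranges over $g_X^t$-invariant probability measures and $h$ is entropy. The maximum is attained by a unique measure, the equilibrium state of $f$. If that measure has maximal entropy, then $f$ is cohomologous to a constant, with a continuous transfer function. See \cite{BR75} and \cite[Chapter 7]{FiH}.

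Let $J(x,t)$ be the Jacobian of $D^t_x$. Then $\log J(x,t)=\int_0^tF(xa_s)\,ds$ for a H\"older function $F$ on $T^1X$, and every invariant probability measure $\mu$ satisfies
\begin{equation}\label{ruelle}
h(\mu)\leq\int F\,d\mu .
\end{equation}
Indeed, the normalization of $\varphi_*(\alpha\mu)$ is $g_Y^t$-invariant. Its entropy is $h(\mu)/\int\alpha\,d\mu$ by Abramov's formula \cite{Abr59}, and the mean sum of its positive exponents is $\int F\,d\mu/\int\alpha\,d\mu$. So \eqref{ruelle} is Ruelle's inequality \cite{R78} for $g_Y^t$.

\section{From proportional spectra to equal spectra}\label{sec:jac}

By \eqref{hyp}, on each periodic orbit the cocycle $D^t$ has $l$ exponents equal to some $\beta>0$ and $k-l$ exponents equal to $2\beta$. Their sum is $Q\beta$. We show that $\beta=1$ on every orbit.

\begin{prop}\label{jacobian}
The function $F$ is cohomologous to the constant $Q$.
\end{prop}

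\begin{proof}
The cocycle $J(x,t)^{-1/Q}D^t_x$ has nonnegative exponents on periodic orbits. Theorem \ref{kalinin} therefore gives $\|(D_x^t)^{-1}\|\leq C_\e e^{\e t}J(x,t)^{-1/Q}$. If $|n'|\leq Re^{-t}$, then $xn'a_s$ is within $Ce^{s-t}$ of $xa_s$ for $0\leq s\leq t$. As $F$ is H\"older, $J(xn',t)$ and $J(x,t)$ agree up to a bounded factor. So Lemma \ref{meanvalue} gives
\begin{equation}\label{piece}
|\psi_x(\delta_{e^{-t}}n)|\leq C_\e e^{\e t}J(x,t)^{-1/Q}\qquad(n\in B,\ t\geq0).
\end{equation}

Fix a unit vector $v\in\fl$ and an integer $j\geq1$, and put $n=\exp(v/j)$. Apply the triangle inequality to the points $\Phi_x(n^i)$, $0\leq i\leq j$. By \eqref{equiv}, and because the times $\tau(x,n^i)$ are bounded,
\[
|\psi_x(\exp v)|\leq C\sum_{i=0}^{j-1}|\psi_{xn^i}(n)| .
\]
Now integrate over $Z$. The measure is right invariant and $n=\delta_{1/j}\exp v$, so \eqref{piece} yields
\[
0<\int_Z|\psi_x(\exp v)|\,dx\leq Cj\int_Z|\psi_x(n)|\,dx\leq C_\e\,j^{1+\e}\int_ZJ(x,\log j)^{-1/Q}\,dx .
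\]
This proves the first inequality in
\[
-1\leq\limsup_{t\to\infty}\frac1t\log\int_ZJ(x,t)^{-1/Q}\,dx\leq P(-F/Q)-Q .
\]
For the second, cover $T^1X$ by the Bowen balls of length $t$ and a fixed small radius about the points of a maximal separated set. Each has Liouville measure at most $Ce^{-Qt}$, and $J(\cdot,t)$ varies on it by a bounded factor. The definition of pressure by separated sets then gives the inequality.

Let $\mu$ be the equilibrium state of $-F/Q$. By \eqref{ruelle}, and since $h(\mu)\leq Q$ and $Q>1$,
\[
Q-1\leq h(\mu)-\frac1Q\int F\,d\mu\leq\Big(1-\frac1Q\Big)h(\mu)\leq Q-1 .
\]
Hence $h(\mu)=Q=\int F\,d\mu$. Thus $\mu$ has maximal entropy, so $F$ is cohomologous to a constant, and the constant is $Q$.
\end{proof}

On every periodic orbit $D^t$ therefore has $l$ exponents equal to $1$ and $k-l$ exponents equal to $2$. By Theorem \ref{kalinin} and Lemma \ref{meanvalue}, for all $\e>0$, $n\in B$ and $t\geq0$,
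\begin{equation}\label{holder}
|\psi_x(\delta_{e^{-t}}n)|\leq C_\e e^{-(1-\e)t}|\psi_{xa_t}(n)|,\qquad\text{and hence}\qquad|\psi_x(n)|\leq C_\e|n|^{1-\e}.
\end{equation}

\section{Differentiability of the horizontal coordinates}\label{sec:diff}

The aim of this section is to remove the $\e$ from \eqref{holder}. The main point is that the horizontal coordinates $\pi\circ\Phi_x^{-1}$ are differentiable on the leaves of $Y$.

\begin{prop}\label{derivative}
There are surjective linear maps $\theta_x:E_x\to\fl$, depending continuously on $x\in Z$, such that $\theta_{xa_t}\circ D_x^t=e^t\theta_x$ for all $t$.
\end{prop}

\subsection{Rescaling}
We measure the regularity of a function on $N$ by its Taylor remainder in the smooth structure of $Y$.

\begin{defn}
For a continuous function $f:N\to\R$ put $\|f\|=\sup_B|f|$. For $x\in Z$ let $[f]_x\in[0,\infty]$ be the infimum of the numbers $K$ for which some $\vartheta\in E_x^*$ satisfies
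\begin{equation}\label{taylor}
|f(n)-\vartheta\psi_x(n)|\leq K|\psi_x(n)|^2\qquad\text{for all }n\in B .
\end{equation}
\end{defn}

Since $\psi_x(B)$ contains the ball of radius $r_0$, inequality \eqref{taylor} implies
\begin{equation}\label{interp}
|\vartheta|\leq rK+r^{-1}\|f\|\qquad(0<r\leq r_0).
\end{equation}
In particular the covectors $\vartheta$ stay bounded when $K$ and $\|f\|$ do, so we can pass to subsequential limits in \eqref{taylor}. This gives lower semicontinuity:
\begin{equation}\label{lsc}
[f]_x\leq\liminf_{i\to\infty}\,[f_i]_{x_i}\qquad\text{if $x_i\to x$ in $Z$ and $\|f_i-f\|\to0$.}
\end{equation}

For $p=na_t\in NA$ define the rescaled function
\[
f_p(u)=e^t\big(f(n\,\delta_{e^{-t}}u)-f(n)\big).
\]
Then $(f_p)_{p'}=f_{pp'}$. The next lemma says that rescaling contracts the Taylor remainder, up to a term of lower order.

\begin{lem}\label{contraction}
There are $T>0$ and $C$ such that for all continuous $f$ and all $x\in Z$, $n\in N$ and $j\in\N$,
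\[
[f_{na_{jT}}]_{xna_{jT}}\leq[f_n]_{xn}+C\max_{0\leq i\leq j}\|f_{na_{iT}}\| .
\]
\end{lem}

\begin{proof}
The lemma follows by iteration from
\begin{equation}\label{LY}
[f_{a_T}]_{xa_T}\leq\tfrac12[f]_x+C\|f\| .
\end{equation}
To prove this, suppose that \eqref{taylor} holds. Then $f$ vanishes at the identity, so $f_{a_T}=e^Tf\circ\delta_{e^{-T}}$. Put $y=xa_T$. By \eqref{holder} with $\e=1/4$, we can fix $T$, independent of $x$, so large that
\[
e^T|\psi_x(\delta_{e^{-T}}n)|^2\leq\tfrac14|\psi_y(n)|^2\qquad(n\in B).
\]
We also have
\[
|\psi_x(\delta_{e^{-T}}n)-(D_x^T)^{-1}\psi_y(n)|\leq C_T|\psi_y(n)|^2\qquad(n\in B).
\]
When $|\psi_y(n)|$ is small, this is Taylor's formula for $\exp_x^{-1}\circ\, g_Y^{-\tau(x,T)}\circ\exp_y$ together with \eqref{equiv}. Otherwise it holds because the left side is bounded. Substituting both estimates in \eqref{taylor} gives
\[
|f_{a_T}(n)-e^T\vartheta(D_x^T)^{-1}\psi_y(n)|\leq\big(\tfrac14K+e^TC_T|\vartheta|\big)|\psi_y(n)|^2 .
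\]
Now \eqref{LY} follows from \eqref{interp}, with $r$ so small that $e^TC_Tr\leq1/4$.
\end{proof}

\subsection{The two blow-ups}
The first blow-up produces a function that is regular for $X$ and for $Y$ at the same time.

\begin{lem}\label{firstblowup}
There are $y\in Z$ and a nonconstant $1$-Lipschitz function $q:N\to\R$ such that $[q_n]_{yn}<\infty$ for every $n\in N$.
\end{lem}

\begin{proof}
Fix $x\in G$. Let $f$ be the composition of $\Phi_x$ with a nonzero smooth compactly supported function on $\W_x$. Then $f_n$ vanishes on $B$ for all $n$ outside a compact set. By \eqref{equiv} and Taylor's formula,
\[
[f_n]_{xn}\leq C,\qquad|f_n(u)|\leq C|\psi_{xn}(u)|\qquad(n\in N,\ u\in B).
\]
For $t\geq0$ put
\[
w(t)=\max_{n\in N}\|f_{na_t}\|=e^t\max\big\{|f(n)-f(n')|:|n^{-1}n'|\leq e^{-t}\big\}>0 .
\]
By \eqref{holder}, $w(t)\leq C_\e e^{\e t}$ for every $\e>0$. If $s\leq t$, a geodesic in $N$ of length at most $e^{-s}$ can be cut into at most $2e^{t-s}$ pieces of length at most $e^{-t}$. Hence $w(s)\leq2w(t)$. In particular $w(t)\geq w(0)/2$, and Lemma \ref{contraction} gives a constant $C_0$ with
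\begin{equation}\label{strongweak}
[f_{na_t}]_{xna_t}\leq C_0\,w(t)\qquad(n\in N,\ t\in T\N).
\end{equation}

Given $0<\e\leq1/2$, choose $t\in T\N$ that maximizes $e^{-\e t}w(t)$ on $T\N$. This is possible because $w$ grows subexponentially. Choose $p\in Na_t$ with $\|f_p\|=w(t)$, and put $q^\e=f_p/w(t)$ and $y_\e=\Gamma xp\in Z$. Then $q^\e$ vanishes at the identity and $\|q^\e\|=1$. By \eqref{strongweak} and the choice of $t$,
\[
[q^\e_n]_{y_\e n}\leq C_0,\qquad\|q^\e_{na_s}\|\leq\frac{w(t+s)}{w(t)}\leq e^{\e s}\qquad(n\in N,\ s\in T\N).
\]
The second inequality says that $q^\e$ changes by at most $e^{-(1-\e)s}$ between points at distance at most $e^{-s}$. So the functions $q^\e$ are equicontinuous. Along a sequence $\e\to0$ they converge locally uniformly to a function $q$, and $y_\e\to y$.

The function $q$ vanishes at the identity and has $\|q\|=1$, so it is not constant. For each $s\in T\N$ it changes by at most $e^{-s}$ between points at distance at most $e^{-s}$. Subdividing geodesics shows that it is $1$-Lipschitz. Finally $[q_n]_{yn}\leq C_0$ by \eqref{lsc}.
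\end{proof}

The second blow-up uses Pansu's theorem \cite{P89b} for real-valued functions, which is Rademacher's theorem when $N$ is abelian: if $q:N\to\R$ is Lipschitz, then for almost every $n\in N$ there is $\la_n\in\fl^*$ such that $\|q_{na_t}-\la_n\circ\pi\|\to0$ as $t\to\infty$.

\begin{proof}[Proof of Proposition \ref{derivative}]
Take $y$ and $q$ from Lemma \ref{firstblowup}. Then $\la_n\neq0$ on a set of positive measure. Otherwise, for each $v\in\fl$, Fubini's theorem would make $q$ constant on almost every line $n\exp(\R v)$, and so on every such line by continuity. As $\exp\fl$ generates $N$, the function $q$ would be constant.

Let $\mathcal D$ be the set of $z\in Z$ for which the sequence $(za_{jT})_{j\in\N}$ accumulates at every point of $Z$. It has full measure by Moore's theorem. It is invariant under right multiplication by each $g\in MAN^-$, because $zga_t=za_t(a_{-t}ga_t)$ and $a_{-t}ga_t$ converges in $G$ as $t\to\infty$. Fubini's theorem on $N\times MAN^-$ then shows that $yn\in\mathcal D$ for almost every $n\in N$.

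Fix $n$ such that $yn\in\mathcal D$ and $\la_n$ exists and is nonzero. Since $q$ is $1$-Lipschitz, $\|q_{na_t}\|\leq1$ for all $t$. By Lemma \ref{contraction} the numbers $[q_{na_{jT}}]_{yna_{jT}}$ are bounded. The functions $q_{na_{jT}}$ converge to $\la_n\circ\pi$, and the points $yna_{jT}$ accumulate everywhere. So by \eqref{lsc} the linear subspace
\[
\big\{\la\in\fl^*:\ \sup_{x\in Z}\,[\la\circ\pi]_x<\infty\big\}
\]
contains $\la_n$. This subspace is $M$-invariant by the last identity in \eqref{equiv}. By irreducibility it is all of $\fl^*$. Hence there are linear maps $\theta_x:E_x\to\fl$ with
\begin{equation}\label{pitaylor}
|\pi(u)-\theta_x\psi_x(u)|\leq C|\psi_x(u)|^2\qquad(x\in Z,\ u\in B).
\end{equation}

Inequality \eqref{pitaylor} determines $\theta_x$: it is the derivative of $\pi\circ\Phi_x^{-1}$ at $\varphi(x)$. The maps $\theta_x$ are bounded by \eqref{interp}, and \eqref{pitaylor} passes to limits, so $\theta_x$ is continuous in $x$. By \eqref{equiv} we have $\pi\circ\Phi_{xa_t}^{-1}\circ g_Y^{\tau(x,t)}=e^t\,\pi\circ\Phi_x^{-1}$ on $\W_x$, and differentiating gives $\theta_{xa_t}D^t_x=e^t\theta_x$. Lastly, suppose that $\la\circ\theta_x=0$ for some $\la\in\fl^*$. Then \eqref{pitaylor} and \eqref{holder} give $|\la(\pi(u))|\leq C|u|^{3/2}$ on $B$. Taking $u=\exp(rv)$ with $v\in\fl$ and $r\to0$ shows that $\la=0$. So $\theta_x$ is surjective.
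\end{proof}

\subsection{The Lipschitz bound}
The maps $\theta_x$ account for all $l$ exponents equal to $1$, and what remains is linear algebra.

\begin{prop}\label{lipschitz}
We have $|\psi_x(n)|\leq C|n|$ for all $x\in G$ and $n\in B$.
\end{prop}

\begin{proof}
Put $\A^t_x=e^t(D_x^t)^{-1}:E_{xa_t}\to E_x$. By Lemma \ref{meanvalue} it suffices to show that these maps are uniformly bounded for $t\geq0$, and we may take $t$ to be an integer. We have $\theta_x\A_x^t=\theta_{xa_t}$, so $\A^t$ preserves the bundle $V=\ker\theta$. Let $\sigma_x:\fl\to V_x^\perp$ be the inverse of $\theta_x|_{V_x^\perp}$. It is continuous in $x$, and hence bounded.

We claim that $\|\A^t|_V\|\leq Ce^{-t/2}$. If $k=l$, then $V=0$ and there is nothing to prove. Otherwise the periodic exponents of $\wedge^{l+1}D^t$ are at least $l+2$, so $\|\wedge^{l+1}\A^t\|\leq Ce^{-t/2}$ by Theorem \ref{kalinin}. Let $v\in V_{xa_t}$, and let $v_1,\dots,v_l$ be the image under $\sigma_{xa_t}$ of an orthonormal basis of $\fl$. The contraction of $\A_x^tv\wedge\A_x^tv_1\wedge\dots\wedge\A_x^tv_l$ with the pullback by $\theta_x$ of the volume form of $\fl$ is $\pm\A_x^tv$. Thus $|\A_x^tv|\leq C\|\wedge^{l+1}\A_x^t\|\,|v|$, which proves the claim.

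It remains to bound $\A^t$ on $V^\perp$. In the telescoping sum
\[
\A_x^t\sigma_{xa_t}=\sigma_x+\sum_{i=0}^{t-1}\A_x^i\big(\A^1_{xa_i}\sigma_{xa_{i+1}}-\sigma_{xa_i}\big),
\]
the maps in parentheses are uniformly bounded and take values in $V$. By the claim the sum is bounded independently of $x$ and $t$.
\end{proof}

\section{From the Lipschitz bound to lengths}\label{sec:cross}

\subsection{The cross ratio}
Let $S^{(2)}$ be the space of pairs of distinct points of $S$. For $(\xi,\eta)\in S^{(2)}$ let $\overline{\xi\eta}$ be the geodesic of $\tilde Y$ with these endpoints. Given $o\in\tilde Y$, let $b_\xi$ be the Busemann function on $\tilde Y$ that vanishes at $o$ and decreases toward $\xi$. The gradient of $b_\xi+b_\eta$ vanishes along $\overline{\xi\eta}$. The constant value of this function there is $-2c_o(\xi,\eta)$, where $c_o$ is the \emph{Gromov product}, a continuous function on $S^{(2)}$. Busemann functions are $C^2$ with uniformly bounded Hessian \cite{HH}, and $b_\xi+b_\eta$ vanishes at $o$. So Taylor's formula gives
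\begin{equation}\label{quadratic}
|c_o(\xi,\eta)|\leq C\dist(o,\overline{\xi\eta})^2 .
\end{equation}
For another base point $o'$ we have
\begin{equation}\label{basepoint}
c_{o'}(\xi,\eta)=c_o(\xi,\eta)+\tfrac12b_\xi(o')+\tfrac12b_\eta(o'),
\end{equation}
and $c_o(\gamma\xi,\gamma\eta)=c_{\gamma^{-1}o}(\xi,\eta)$ for $\gamma\in\Gamma$. Therefore the \emph{cross ratio}
\[
[\xi,\xi';\eta,\eta']=c_o(\xi,\eta)-c_o(\xi',\eta)-c_o(\xi,\eta')+c_o(\xi',\eta'),
\]
defined when $\{\xi,\xi'\}\cap\{\eta,\eta'\}=\emptyset$, is independent of $o$ and is $\Gamma$-invariant. Let $\gamma^+$ and $\gamma^-$ be the attracting and repelling fixed points of $\gamma\in\Gamma\setminus\{1\}$. Then $b_{\gamma^\pm}(\gamma^{-1}o)=\pm\ell_Y(\gamma)$, so \eqref{basepoint} gives the classical formula
\begin{equation}\label{period}
\ell_Y(\gamma)=[\gamma^+,\gamma^-;\gamma\zeta,\zeta]\qquad(\zeta\neq\gamma^\pm).
\end{equation}

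The cross ratio comes from the metric of $Y$. The smooth structure of $S$, the distribution $H$ and the action of $G$ come from $X$. Proposition \ref{lipschitz} links the two. We write $U^r$ for the flow of a vector field $U$.

\begin{lem}\label{square}
If $U$ and $W$ are smooth horizontal vector fields on $S$, then
\[
[U^r\xi,\xi;W^r\eta,\eta]=O(r^2)\qquad\text{as }r\to0^+,
\]
uniformly for $(\xi,\eta)$ in compact subsets of $S^{(2)}$.
\end{lem}

\begin{proof}
Choose $o\in\overline{\xi\eta}$ in a fixed compact subset of $\tilde Y$. The unit vector at $o$ pointing to $\xi$ is $\varphi(x)$ for some $x$ in a fixed compact subset of $G$. For small $r$ the curve $U^s\xi$, $0\leq s\leq r$, is horizontal and has bounded speed in the chart $n\mapsto(xn)^+$. Hence $U^r\xi=(xn)^+$ with $|n|\leq Cr$. The vector $\Phi_x(n)$ is tangent to the geodesic with endpoints $U^r\xi$ and $\eta$. By Proposition \ref{lipschitz} its footpoint $o'$ is within $Cr$ of $o$.

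Apply the same argument to the other endpoint and the field $W$, once at $o$ and once at $o'$. We find that all four geodesics joining $\{\xi,U^r\xi\}$ to $\{\eta,W^r\eta\}$ pass within $Cr$ of $o$. Now compute the cross ratio with base point $o$ and use \eqref{quadratic}.
\end{proof}

Let $\xi_0$ and $\eta_0$ be the forward and backward endpoints of the identity element of $G$. Both are fixed by $MA$.

\begin{prop}\label{invariance}
The cross ratio is invariant under $G$.
\end{prop}

\begin{proof}
Fix a base point and write $c=c_o$. For smooth horizontal fields $U$ and $W$, the functions $r^{-2}[U^r\xi,\xi;W^r\eta,\eta]$ converge as $r\to0^+$, in the sense of distributions on $S^{(2)}$, to the mixed derivative $U_\xi W_\eta c$. By Lemma \ref{square} this derivative is a locally bounded measurable function. It is linear over $C^\infty(S)$ in each of $U$ and $W$. So it is given by a measurable field of bilinear forms
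\[
\Omega_{(\xi,\eta)}:H_\xi\times H_\eta\to\R ,
\]
defined almost everywhere on $S^{(2)}$. For $g\in G$ the mixed horizontal derivative of $c\circ g$ is $g^*\Omega$. If $\gamma\in\Gamma$, then $c\circ\gamma-c$ is a function of $\xi$ plus a function of $\eta$, by \eqref{basepoint}. Hence $\gamma^*\Omega=\Omega$.

Consider the measurable map
\[
G\to H_{\xi_0}^*\otimes H_{\eta_0}^*,\qquad x\mapsto(x^*\Omega)_{(\xi_0,\eta_0)} .
\]
It is defined almost everywhere, because $x\mapsto(x\xi_0,x\eta_0)$ is a submersion of $G$ onto $S^{(2)}$. It is invariant under left multiplication by $\Gamma$. It is also invariant under right multiplication by $a_t$, since $a_t$ acts on $H_{\xi_0}$ by the scalar $e^{-t}$ and on $H_{\eta_0}$ by $e^t$. By Moore's theorem it is constant almost everywhere. This means that $g^*\Omega=\Omega$ for every $g\in G$.

Fix $g\in G$ and put $f=c\circ g-c$. Then $U_\xi W_\eta f=0$ for all horizontal $U$ and $W$. Derivatives in $\xi$ commute with derivatives in $\eta$, so the same holds when $U$ or $W$, or both, are brackets of horizontal fields. Thus all mixed derivatives $\partial_\xi\partial_\eta f$ vanish as distributions. It follows that on a product of two disjoint connected open subsets of $S$, the continuous function $f$ is a function of $\xi$ plus a function of $\eta$. Since $S$ is a sphere of dimension at least two, any disjoint pairs $\{\xi,\xi'\}$ and $\{\eta,\eta'\}$ lie in two such sets. Therefore $[g\xi,g\xi';g\eta,g\eta']=[\xi,\xi';\eta,\eta']$.
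\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{lengths}]
For $\zeta\in S\setminus\{\xi_0,\eta_0\}$ put $u(\zeta)=c_o(\xi_0,\zeta)-c_o(\eta_0,\zeta)$, so that $[\xi_0,\eta_0;\zeta,\zeta']=u(\zeta)-u(\zeta')$. For $g\in MA$, Proposition \ref{invariance} gives $u(g\zeta)-u(g\zeta')=u(\zeta)-u(\zeta')$. Thus
\[
L(g)=u(g\zeta)-u(\zeta)=[\xi_0,\eta_0;g\zeta,\zeta]
\]
does not depend on $\zeta$. Consequently $L:MA\to\R$ is a continuous homomorphism. As $M$ is compact, there is $\kappa\in\R$ with $L(ma_t)=\kappa t$ for all $m\in M$ and $t\in\R$.

Let $\gamma\in\Gamma\setminus\{1\}$, and choose $x\in G$ with $x^\pm=\gamma^\pm$. Then $\gamma=xma_tx^{-1}$, where $m\in M$ and $t=\ell_X(\gamma)$. By \eqref{period} and Proposition \ref{invariance},
\[
\ell_Y(\gamma)=[x\xi_0,x\eta_0;\gamma x\zeta,x\zeta]=[\xi_0,\eta_0;ma_t\zeta,\zeta]=\kappa\,\ell_X(\gamma).
\]
Both lengths are positive, so $\kappa>0$. This proves Theorem \ref{lengths}, and with it Theorem \ref{main}.
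\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr59}
L.~M. Abramov. On the entropy of a flow. {\em Dokl. Akad. Nauk SSSR}, 128:873--875, 1959.

\bibitem{BCG}
G.~Besson, G.~Courtois, and S.~Gallot. Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative. {\em Geom. Funct. Anal.}, 5(5):731--799, 1995.

\bibitem{Bow73}
R.~Bowen. Symbolic dynamics for hyperbolic flows. {\em Amer. J. Math.}, 95:429--460, 1973.

\bibitem{BR75}
R.~Bowen and D.~Ruelle. The ergodic theory of Axiom A flows. {\em Invent. Math.}, 29(3):181--202, 1975.

\bibitem{Bu1}
C.~Butler. Rigidity of equality of Lyapunov exponents for geodesic flows. {\em J. Differential Geom.}, 109(1):39--79, 2018.

\bibitem{Bu2}
C.~Butler. Characterizing symmetric spaces by their Lyapunov spectra. arXiv:1709.08066.

\bibitem{Con}
C.~Connell. Minimal Lyapunov exponents, quasiconformal structures, and rigidity of non-positively curved manifolds. {\em Ergodic Theory Dynam. Systems}, 23(2):429--446, 2003.

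\bibitem{FiH}
T.~Fisher and B.~Hasselblatt. {\em Hyperbolic flows}. Zurich Lectures in Advanced Mathematics. European Mathematical Society, 2019.

\bibitem{FoH}
P.~Foulon and B.~Hasselblatt. Lipschitz continuous invariant forms for algebraic Anosov systems. {\em J. Mod. Dyn.}, 4(3):571--584, 2010.

\bibitem{Gro}
M.~Gromov. Three remarks on geodesic dynamics and fundamental group. {\em Enseign. Math. (2)}, 46:391--402, 2000.

\bibitem{Ham91}
U.~Hamenst\"adt. A geometric characterization of negatively curved locally symmetric spaces. {\em J. Differential Geom.}, 34(1):193--221, 1991.

\bibitem{Ham95}
U.~Hamenst\"adt. Invariant two-forms for geodesic flows. {\em Math. Ann.}, 301:677--698, 1995.

\bibitem{Ham99}
U.~Hamenst\"adt. Cocycles, symplectic structures and intersection. {\em Geom. Funct. Anal.}, 9(1):90--140, 1999.

\bibitem{HH}
E.~Heintze and H.-C. Im~Hof. Geometry of horospheres. {\em J. Differential Geom.}, 12(4):481--491, 1977.

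\bibitem{Kal}
B.~Kalinin. Liv\v sic theorem for matrix cocycles. {\em Ann. of Math. (2)}, 173(2):1025--1042, 2011.

\bibitem{HK}
A.~Katok and B.~Hasselblatt. {\em Introduction to the modern theory of dynamical systems}. Cambridge University Press, 1995.

\bibitem{LY}
A.~Lasota and J.~A. Yorke. On the existence of invariant measures for piecewise monotonic transformations. {\em Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem{Moore}
C.~C. Moore. Ergodicity of flows on homogeneous spaces. {\em Amer. J. Math.}, 88:154--178, 1966.

\bibitem{Mos73}
G.~D. Mostow. {\em Strong rigidity of locally symmetric spaces}. Annals of Mathematics Studies 78. Princeton University Press, 1973.

\bibitem{Ot}
J.-P. Otal. Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative. {\em Rev. Mat. Iberoamericana}, 8(3):441--456, 1992.

\bibitem{P89a}
P.~Pansu. Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative. {\em Ann. Acad. Sci. Fenn. Ser. A I Math.}, 14(2):177--212, 1989.

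\bibitem{P89b}
P.~Pansu. M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. {\em Ann. of Math. (2)}, 129(1):1--60, 1989.

\bibitem{Ruan}
Y.~Ruan. The Cayley hyperbolic space and volume entropy rigidity. arXiv:2203.14418.

\bibitem{R78}
D.~Ruelle. An inequality for the entropy of differentiable maps. {\em Bol. Soc. Brasil. Mat.}, 9(1):83--87, 1978.

\bibitem{Tuk}
P.~Tukia. Differentiability and rigidity of M\"obius groups. {\em Invent. Math.}, 82:557--578, 1985.

\bibitem{Z}
L.~Zalcman. A heuristic principle in complex function theory. {\em Amer. Math. Monthly}, 82:813--817, 1975.

\end{thebibliography}
\end{document}
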